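\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\injrad}{\operatorname{inj.rad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Canonical nilpotent structure via homotopy rigidity]{Canonical nilpotent structure over regular limits via homotopy rigidity of affine bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Kong and Xu showed that a manifold of bounded Ricci curvature and Reifenberg local covering geometry which is close to a regular limit space carries a canonical nilpotent structure: the structures of all nearby metrics are conjugate to it. We give a short proof. The projections of two such structures are homotopic after a diffeomorphism of the base, and homotopic affine bundles are conjugate by an explicit barycenter formula. The uniqueness argument uses no curvature bound on the collapsed manifold and no second derivative bound on the fibrations.
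\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Collapse with bounded sectional curvature is described by the fibration theorems of Fukaya \cite{Fu87,Fu89} and the nilpotent Killing structures of Cheeger-Fukaya-Gromov \cite{CFG}. If only the Ricci curvature is bounded, but local universal covers are almost Euclidean, this theory can be applied after smoothing the metric \cite{DWY,HKRX}; see \cite{Wang} for a recent construction that allows singular limits. One then asks whether the resulting structure depends on the smoothing. Jiang-Kong-Xu \cite{JKX2} showed that over a regular limit it does not. The aim of this paper is a simpler proof of their theorem.

Let $\delta=\delta(n)>0$ be the small constant of \cite{JKX1,JKX2}, and fix $\rho,v>0$. All manifolds are connected. We consider the following two conditions.
\begin{itemize}
\item[(M)] $(M,g)$ is a closed $n$-manifold with $|\Ric|\le n-1$ and \emph{$(\delta,\rho)$-Reifenberg local covering geometry}. The latter means that for each $x\in M$, a lift $\tilde x$ of $x$ to the universal cover of $B_\rho(x)$ satisfies
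\[
d_{GH}\big(B_r(\tilde x),B^n_r(0)\big)\le\delta r\qquad(0<r\le\rho).
\]
\item[(X)] $(X,h)$ is a compact Gromov-Hausdorff limit of manifolds satisfying (M), all its tangent cones are $\mathbb R^m$, and its unit balls have volume at least $v$.
\end{itemize}
By \cite{JKX1}, $X$ is a smooth manifold and $h$ is a $C^{1,\alpha}$-Riemannian metric.

A smooth submersion $f$ is an \emph{$\eta$-almost Riemannian submersion} if $e^{-\eta}|\xi|\le|df(\xi)|\le e^\eta|\xi|$ for all $\xi$ normal to the fibers. We call it an \emph{$(\eta,\epsilon)$-fibration} if in addition its fibers are connected and have diameter at most $\epsilon$ in the total space.

\begin{theorem}[\cite{JKX1}]\label{thm-fibration}
Assume {\rm(M)} and {\rm(X)}. If $d_{GH}(M,X)\le\epsilon\le\epsilon(n,\rho,v)$, then there is a $(\varkappa(\epsilon\,|\,n,\rho,v),C\epsilon)$-fibration $f:(M,g)\to(X,h)$ with infra-nil fibers and $|\nabla^2f|\le C$, where $C=C(n,\rho,v)$.
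\end{theorem}

We use the description of nilpotent structures over a regular base given in \cite[\S0 and \S4.1]{JKX2}. An \emph{affine isomorphism} between simply connected nilpotent Lie groups is a map $x\mapsto\alpha(x)c$, where $\alpha$ is a Lie group isomorphism and $c$ is a constant. An \emph{infra-nilmanifold} is a compact quotient $\Gamma\backslash N$ by a discrete group of affine automorphisms that acts freely and in which the left translations $\Gamma\cap N$ have finite index. An \emph{affine bundle} is a smooth bundle $f:M\to X$ with fiber $\Gamma\backslash N$ and fiberwise affine transition maps.

For a trivializing ball $B\subset X$, the universal cover of $f^{-1}(B)$ is $B\times N$, on which $N$ acts by left translations. The generators of these actions form a sheaf $\mathfrak n$ of vector fields on $M$. If the actions are isometric for a metric $\bar g$, then $(\mathfrak n,\bar g)$ is a \emph{nilpotent Killing structure} with underlying fibration $f$. Two fibrations are \emph{isomorphic} if $f_2\circ\Phi=\Psi\circ f_1$ for some diffeomorphisms $\Phi,\Psi$. Two affine bundles, or nilpotent Killing structures, are \emph{equivalent} if moreover the local lifts of $\Phi$ conjugate the two actions.

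Our first result makes no assumption on the curvature of $M$.

\begin{theorem}\label{thm-stability}
There are constants $\eta_0(n),\epsilon_0(n,\rho,v)\in(0,1)$ with the following property. Let $(X,h)$ satisfy {\rm(X)}, and let $(M,g)$ be any closed Riemannian manifold. If two affine bundles $f_1,f_2:(M,g)\to(X,h)$ are $(\eta_0,\epsilon_0)$-fibrations, then they are equivalent.
\end{theorem}

The next two statements contain the main results of Jiang-Kong-Xu. We write $g(t)$ for the Ricci flow starting at $g$.

\begin{theorem}[cf. {\cite[Theorem 0.5]{JKX2}}]\label{thm-existence}
There are positive constants $\eta_1(n)$, $t_0(n,\rho)$, $\rho_1(n,\rho)$, $\epsilon_1(n,\rho,v)$ and $C(n,\rho,v)\le\epsilon_0/\epsilon_1$ with the following property. Assume {\rm(M)} and {\rm(X)}, and let $f:(M,g)\to(X,h)$ be an $(\eta_1,\epsilon)$-fibration with $\epsilon\le\epsilon_1$. Then $M$ has a nilpotent Killing structure $(\mathfrak n_{t_0},\bar g_{t_0})$ such that
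\begin{enumerate}
\item its underlying fibration $\hat f:(M,g)\to(X,h)$ is an $(\eta_0,C\epsilon)$-fibration, and $\hat f\circ\Phi=f$ for a diffeomorphism $\Phi$ isotopic to the identity;
\item $\|\bar g_{t_0}-g(t_0)\|_{C^2(g(t_0))}\le\varkappa(\epsilon\,|\,n,\rho,v)$;
\item $|\Ric(\bar g_{t_0})|\le3(n-1)$, and $\bar g_{t_0}$ has $(3\delta,\rho_1)$-Reifenberg local covering geometry.
\end{enumerate}
\end{theorem}

When $d_{GH}(M,X)$ is small in terms of $n,\rho,v$, this applies to the map $f$ of Theorem \ref{thm-fibration}. After pulling back by $\Phi$, which preserves (3), the underlying fibration is $f$ itself.

\begin{theorem}[cf. {\cite[Theorem 0.6]{JKX2}}]\label{thm-uniqueness}
In the situation of Theorem \ref{thm-existence}, let $(\mathfrak n_\eta,g_\eta)$ be a nilpotent Killing structure on $M$ with quotient $(X,h_\eta)$, where $\eta\le\eta_0$ and
\[
e^{-\eta}g\le g_\eta\le e^\eta g,\qquad e^{-\eta}h\le h_\eta\le e^\eta h.
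\]
If its orbits have $g_\eta$-diameter at most $\epsilon_0/2$, then it is equivalent to $(\mathfrak n_{t_0},\bar g_{t_0})$.
\end{theorem}

In \cite{JKX2} the orbits must be small for the larger metric $\max\{1,\max|\sec(g_\eta)|\}\,g_\eta$, so our hypothesis is weaker. As in that paper, no constant depends on the diameter of $X$. We also recover \cite[Theorem 0.3]{JKX2}, without its assumption on $\nabla^2f$.

\begin{corollary}\label{cor-fibrations}
Under {\rm(M)} and {\rm(X)}, any two $(\eta_1,\epsilon_1)$-fibrations $(M,g)\to(X,h)$ are isomorphic.
\end{corollary}

The uniqueness proof in \cite{JKX2}, like those in \cite[\S7]{CFG} and \cite{JX}, is perturbative. It compares the vertical distributions by a blow-up argument, builds a bundle isomorphism using the derivative estimates of \cite{JX}, and compares the sizes of the fibers at the curvature scale of $g_\eta$. It then shows that the two nilpotent actions are $C^1$-close and conjugates them by the method of Grove-Karcher \cite{GK}. The $C^1$-estimates are needed to keep the maps of $M$ invertible at each stage.

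We give up invertibility at the intermediate stage. Once a diffeomorphism of $X$ has made the two projections homotopic, homotopy lifting gives a fiber-preserving map of $M$, which may be very degenerate. On each fiber we replace it by a canonical affine map, and that map is invertible for algebraic reasons. So the only analysis in Theorem \ref{thm-stability} takes place on the non-collapsed base. This method does not give the bi-Lipschitz bound on $\Phi$ in the auxiliary result \cite[Theorem 1.1]{JKX2}, which is not part of the theorems above.

The ingredients have classical origins. The barycenter in a nilpotent group is due to Buser-Karcher \cite[Chapter 8]{BK}; see also \cite{CDM}. For a single fiber, our rigidity statement is the generalized Bieberbach theorem \cite{LR}. Its closest relative for bundles is the rigidity of Seifert fiberings of Kamishima-Lee-Raymond \cite{KLR}, which Baues-Tuschmann \cite{BT} applied to collapse over aspherical bases. In our setting the fundamental group of a fiber need not inject into $\pi_1(M)$. For fiber homotopy arguments on infra-nil bundles see also \cite{FG}, and for the homotopy stability of almost submetries see \cite{Xu}. Our smoothing of maps is Karcher's \cite{Ka}, used as in the fibration theorem of \cite[\S2]{CFG}. The existence proof relies, as does that of \cite{JKX2}, on the Ricci flow estimates of \cite{DWY} and on \cite[\S\S3--4]{CFG}. No result proved in \cite{JKX2} or \cite{JX} is used.

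Section \ref{sec-rigidity} treats homotopic affine bundles. Section \ref{sec-stability} contains the smoothing lemma and the proof of Theorem \ref{thm-stability}. The remaining statements are proved in Section \ref{sec-canonical}. We use the following conventions.

$\bullet$ $\varkappa(\epsilon\,|\,a,b,\dots)$ is a quantity that tends to $0$ with $\epsilon$ when $a,b,\dots$ are fixed.

$\bullet$ For a sequence $A=(A_k)_{k\ge0}$, a metric is \emph{$A$-regular} if $|\nabla^k\Rm|\le A_k$ for all $k$.

$\bullet$ Metrics $g,g'$ are \emph{$\beta$-close} if $e^{-\beta}g\le g'\le e^\beta g$. A map $f$ is an $\eta$-almost Riemannian submersion exactly when the image of each unit ball under $df$ lies between the balls of radii $e^{-\eta}$ and $e^\eta$. So replacing one of the two metrics by a $\beta$-close one increases $\eta$ by at most $\beta/2$.

$\bullet$ By lifting curves horizontally, an $(\eta,\epsilon)$-fibration of closed manifolds satisfies
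\begin{equation}\label{eq-distance}
e^{-\eta}d(f(x),f(y))\le d(x,y)\le e^\eta d(f(x),f(y))+\epsilon.
\end{equation}

\section{Rigidity of homotopic affine bundles}\label{sec-rigidity}

This section proves the following statement, which involves no metric.

\begin{theorem}\label{thm-rigidity}
Let $f_1,f_2:M\to X$ be affine bundles between closed manifolds. If $f_1$ and $f_2$ are homotopic as maps, then they are equivalent, with $\Psi=\operatorname{id}_X$.
\end{theorem}

We begin with the barycenter of \cite{BK}, and include its short proof.

\begin{lemma}\label{lem-barycenter}
Let $N$ be a simply connected nilpotent Lie group, $Q$ a closed manifold with a probability measure $\mu$, and $w:Q\to N$ a smooth map. There is exactly one $c\in N$ with $\int_Q\log(c^{-1}w)\,d\mu=0$. If $w$ depends smoothly on parameters, so does $c$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_d$ of the Lie algebra such that $[e_i,e_j]$ lies in the span of $e_{j+1},\dots,e_d$ for all $i,j$. The $k$-th coordinate of an iterated bracket then depends only on the first $k-1$ coordinates of its entries. Write $c=\exp\sum\xi_ke_k$. By the Baker-Campbell-Hausdorff formula, the $k$-th coordinate of the equation reads
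\[
\xi_k=P_k(\xi_1,\dots,\xi_{k-1}),
\]
where $P_k$ is a polynomial whose coefficients are integrals of polynomials in $\log w$. These equations determine $\xi_1,\dots,\xi_d$ in turn, smoothly in any parameters.
\end{proof}

Now let $u:\Gamma_1\backslash N_1\to\Gamma_2\backslash N_2$ be a smooth map of infra-nilmanifolds that induces an isomorphism of fundamental groups. A lift $\tilde u:N_1\to N_2$ satisfies $\tilde u\circ\gamma=\theta(\gamma)\circ\tilde u$ for an isomorphism $\theta:\Gamma_1\to\Gamma_2$. Put
\[
\Lambda=\{\gamma\in\Gamma_1\cap N_1:\ \theta(\gamma)\in N_2\}.
\]
This subgroup has finite index in $\Gamma_1$, so $\Lambda\subset N_1$ and $\theta(\Lambda)\subset N_2$ are lattices. Let $\mu$ be the normalized Haar measure on $\Lambda\backslash N_1$. We call an affine isomorphism $a:N_1\to N_2$ \emph{balanced} for $\tilde u$ if $x\mapsto a(x)^{-1}\tilde u(x)$ is $\Lambda$-invariant and
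\begin{equation}\label{eq-balanced}
\int_{\Lambda\backslash N_1}\log\big(a(x)^{-1}\tilde u(x)\big)\,d\mu(x)=0.
\end{equation}

\begin{lemma}\label{lem-straighten}
There is exactly one balanced map $a(x)=\alpha(x)c$, and $\alpha$ depends only on $\theta$. The map $a$ descends to an affine diffeomorphism $S(u):\Gamma_1\backslash N_1\to\Gamma_2\backslash N_2$. This diffeomorphism does not depend on the lift $\tilde u$, nor on the affine identifications of the two manifolds with $\Gamma_i\backslash N_i$.
\end{lemma}

\begin{proof}
The invariance condition says that $\alpha=\theta$ on $\Lambda$. By Malcev's theorem \cite[Theorem 2.11]{Rag}, an isomorphism between lattices of simply connected nilpotent Lie groups extends uniquely to an isomorphism of the groups. This determines $\alpha$. Lemma \ref{lem-barycenter}, applied to $w(x)=\alpha(x)^{-1}\tilde u(x)$, then determines $c$.

An affine isomorphism $b(y)=\beta(y)q$ conjugates left translations to left translations. It preserves Haar measure up to a factor, because nilpotent groups are unimodular. It also satisfies
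\[
\log\big(b(y)^{-1}b(z)\big)=\operatorname{Ad}_{q^{-1}}\,d\beta\big(\log(y^{-1}z)\big).
\]
Hence composing both $a$ and $\tilde u$ with an affine isomorphism on the right is a change of variables in \eqref{eq-balanced}, while composing on the left applies a fixed linear map to the integrand. Therefore
\begin{equation}\label{eq-natural}
b_2\circ a\circ b_1\ \text{ is balanced for }\ b_2\circ\tilde u\circ b_1
\end{equation}
for all affine isomorphisms $b_1,b_2$, the deck groups now being $b_1^{-1}\Gamma_1b_1$ and $b_2\Gamma_2b_2^{-1}$.

Take $b_1=\gamma^{-1}$ and $b_2=\theta(\gamma)$ with $\gamma\in\Gamma_1$. This changes neither $\tilde u$ nor the deck groups, so uniqueness gives $a\circ\gamma=\theta(\gamma)\circ a$. Since $a$ and $\theta$ are isomorphisms, $a$ descends to a diffeomorphism. Independence of the choices follows from \eqref{eq-natural} as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigidity}]
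Choose a smooth homotopy $H:M\times[0,1]\to X$ from $f_2$ to $f_1$, and a horizontal distribution for $f_2$. Let $u(x)$ be the endpoint of the horizontal lift of $H(x,\cdot)$ starting at $x$. Then $u:M\to M$ is smooth and homotopic to the identity, and $f_2\circ u=f_1$.

For $p\in X$ put $F_{i,p}=f_i^{-1}(p)$. The map $u$ induces a morphism between the exact sequences
\[
\pi_2(M)\to\pi_2(X)\to\pi_1(F_{i,p})\to\pi_1(M)\to\pi_1(X),\qquad i=1,2,
\]
which is an isomorphism on the four outer terms. By the five lemma, the restriction $u_p:F_{1,p}\to F_{2,p}$ induces an isomorphism of fundamental groups. Define $\Phi:M\to M$ by
\[
\Phi|_{F_{1,p}}=S(u_p).
\]
This is a bijection with $f_2\circ\Phi=f_1$.

Over a ball $B$ that trivializes both bundles, lift $u$ to a smooth map $B\times N_1\to B\times N_2$. The isomorphism $\theta$, and hence $\alpha$, is the same for all $p\in B$. Thus $\Phi$ lifts to
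\[
(p,x)\longmapsto\big(p,\alpha(x)c(p)\big),
\]
where $c$ is smooth by Lemma \ref{lem-barycenter}. This map is a diffeomorphism, and it conjugates left translation by $y\in N_1$ to left translation by $\alpha(y)$.
\end{proof}

\section{Stability of affine bundles with small fibers}\label{sec-stability}

To deduce Theorem \ref{thm-stability}, we need a diffeomorphism $\Psi$ of $X$ such that $\Psi\circ f_1$ is homotopic to $f_2$. It comes from a smoothing lemma, which we state so that it also serves in Section \ref{sec-canonical}.

Let $0<\sigma\le10^{-3}$, and let $Y,Z$ be closed Riemannian manifolds of dimension at most $n$ with
\begin{equation}\label{eq-flat}
|\sec_Y|\le\sigma,\qquad|\sec_Z|\le\sigma,\qquad\injrad Z\ge1/\sigma.
\end{equation}
We call a Borel map $\psi:Y\to Z$ a \emph{rough $\sigma$-submetry} if
\begin{itemize}
\item[(a)] $d(\psi(x),\psi(y))\le e^\sigma d(x,y)+\sigma$ for all $x,y\in Y$;
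\item[(b)] for all $x\in Y$ and $z\in Z$ there is $y\in Y$ with $d(\psi(y),z)\le\sigma$ and $d(x,y)\le e^\sigma d(\psi(x),z)$.
\end{itemize}
Fix once and for all a smooth function $\chi\ge0$ on $\mathbb R$ that is positive at $0$ and vanishes on $[1,\infty)$. Let $\vol_x$ be the Riemannian measure of $\exp_x^*g_Y$ on $B_5(0)\subset T_xY$, and set
\begin{equation}\label{eq-V}
V(x,z)=\int\chi(|w|^2)\,\exp_z^{-1}\psi(\exp_xw)\,d\vol_x(w).
\end{equation}
The points $\psi(\exp_xw)$ with $|w|\le1$ lie in $B_2(\psi(x))$. By the center of mass theorem \cite[\S1]{Ka}, the field $V(x,\cdot)$ has exactly one zero in $B_5(\psi(x))$, and it lies in $B_2(\psi(x))$. Denote this zero by $\hat\psi(x)$.

\begin{lemma}\label{lem-smoothing}
For each $\tau>0$ there is $\sigma=\sigma(n,\tau)\le\min\{\tau,10^{-3}\}$ with the following property. If \eqref{eq-flat} holds and $\psi$ is a rough $\sigma$-submetry, then $\hat\psi$ is a smooth $\tau$-almost Riemannian submersion and $d(\hat\psi,\psi)\le\tau$. If $Y$ and $Z$ are $A$-regular, then $|\nabla^k\hat\psi|\le C(n,A,k)$ for all $k\ge1$.
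\end{lemma}

\begin{proof}
Fix $x$, and let $\tilde d$ be the distance of $\exp_x^*g_Y$ on $B_5(0)$. For $\xi$ near $0$, the exponential map of this metric at $\xi$ embeds the closed ball of radius $2$, because it does so for $\xi=0$. Since $\exp_x$ is a local isometry, a change of variables gives
\begin{equation}\label{eq-V-local}
V(\exp_x\xi,z)=\int\chi\big(\tilde d(\xi,w)^2\big)\,\exp_z^{-1}\psi(\exp_xw)\,d\vol_x(w).
\end{equation}
Thus $V$ is smooth, and no derivative of $V$ falls on $\psi$. Put $z=\hat\psi(x)$ and $\varphi=\exp_z^{-1}\circ\psi\circ\exp_x$. The first variation formula and Hessian comparison give, at $(x,z)$,
\begin{equation}\label{eq-dV}
\begin{aligned}
\partial_xV(\xi)&=-\int2\chi'(|w|^2)\langle w,\xi\rangle\,\varphi(w)\,d\vol_x,\\
\nabla_zV&=-\big(\operatorname{Id}+O(\sigma)\big)\int\chi(|w|^2)\,d\vol_x.
\end{aligned}
\end{equation}
By the implicit function theorem, $\hat\psi$ is smooth and $d\hat\psi=-(\nabla_zV)^{-1}\partial_xV$. In the $A$-regular case, each derivative of \eqref{eq-V-local} in normal coordinates is bounded in terms of $n$, $A$ and its order. This gives the last assertion.

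Suppose that the remaining assertions fail, at points $x_j$, for a sequence of examples with $\sigma_j\to0$. After passing to a subsequence, identify the tangent spaces at $x_j$ and $\hat\psi_j(x_j)$ isometrically with fixed spaces $\mathbb R^k$ and $\mathbb R^l$. By Rauch comparison, the exponential maps become isometric to first order on bounded sets. So by (a) and the Arzel\`a-Ascoli argument, the maps $\varphi_j$ subconverge locally uniformly to a $1$-Lipschitz map $\varphi:\mathbb R^k\to\mathbb R^l$. Put $b=\varphi(0)$. By (b), each point $b+y$ equals $\varphi(w)$ for some $w$ with $|w|\le|y|$.

We claim that $\varphi(w)=Lw+b$ for a linear Riemannian submersion $L$. Given a unit vector $e\in\mathbb R^l$ and $r>0$, choose $w_\pm$ with $|w_\pm|\le r$ and $\varphi(w_\pm)=b\pm re$. Then $|w_+-w_-|\ge2r$, so $w_\pm=\pm r\nu_r$ for a unit vector $\nu_r$. Since $\varphi$ is $1$-Lipschitz,
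\[
r-|w-r\nu_r|\le\langle\varphi(w)-b,e\rangle\le|w+r\nu_r|-r\qquad(w\in\mathbb R^k).
\]
Let $r\to\infty$ along a sequence for which $\nu_r\to\nu$. We get $\langle\varphi(w)-b,e\rangle=\langle w,\nu\rangle$. Hence $L=\varphi-b$ is linear and its adjoint preserves norms, which proves the claim.

In the limit, the equation $V=0$ becomes $\int\chi(|w|^2)(Lw+b)\,dw=0$, so $b=0$. Therefore $d(\hat\psi_j(x_j),\psi_j(x_j))=|\varphi_j(0)|\to0$. Integration by parts shows that the first line of \eqref{eq-dV} tends to $L\xi\int\chi(|w|^2)\,dw$. Hence $d\hat\psi_j|_{x_j}\to L$, a contradiction.
\end{proof}

The only property of $X$ that we need is the following.

\begin{theorem}[{\cite[Theorems 0.1 and 0.3]{JKX1}}]\label{thm-base}
If $(X,h)$ satisfies {\rm(X)} and $\beta>0$, then $h$ is $\beta$-close to a smooth $A$-regular metric $h_*$ with injectivity radius at least $\iota>0$, where $A$ and $\iota$ depend only on $\beta,n,\rho,v$.
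\end{theorem}

The cited results bound the harmonic radius of $h$ from below and provide the $A$-regular metric. Its injectivity radius is then bounded below by \cite[Theorem 4.3]{CGT}.

\begin{proof}[Proof of Theorem \ref{thm-stability}]
Let $\sigma=\sigma(n,1)$, and take $h_*$ from Theorem \ref{thm-base} with $\beta=\sigma/2$. Choose $R=R(n,\rho,v)\ge1$ so that $Y=Z=(X,R^2h_*)$ satisfies \eqref{eq-flat}. Set
\[
\eta_0=\sigma/4,\qquad\epsilon_0=\sigma/(2R).
\]
We work with the metrics $R^2g$ and $R^2h_*$, for which $f_1,f_2$ are $(\sigma/2,\sigma/2)$-fibrations. By \eqref{eq-distance},
\begin{equation}\label{eq-compare}
d(f_i(x),f_i(y))\le e^\sigma d(f_j(x),f_j(y))+\sigma\qquad(i,j\in\{1,2\}).
\end{equation}

Choose a Borel section $s$ of $f_1$, and put $\psi=f_2\circ s$. Then \eqref{eq-compare} gives (a), and also
\begin{equation}\label{eq-psi}
d(\psi\circ f_1,f_2)\le\sigma,\qquad d(p,q)\le e^\sigma d(\psi(p),\psi(q))+\sigma.
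\end{equation}
To check (b) for $p,z\in X$, lift a minimal geodesic from $\psi(p)$ to $z$ horizontally for $f_2$, starting at $s(p)$. If $y$ is the endpoint and $q=f_1(y)$, then $d(p,q)\le e^\sigma d(\psi(p),z)$, and $d(\psi(q),z)\le\sigma$ by \eqref{eq-psi}.

By Lemma \ref{lem-smoothing}, $\Psi=\hat\psi:X\to X$ is a local diffeomorphism, hence a covering, with $|d\Psi|\le3$ and $d(\Psi,\psi)\le1$. If $\Psi(p)=\Psi(q)$, then $d(p,q)\le3$ by \eqref{eq-psi}. A minimal geodesic from $p$ to $q$ is therefore mapped to a loop of length at most $9$. This loop is contractible by \eqref{eq-flat}, so $p=q$. Thus $\Psi$ is a diffeomorphism.

Finally, $d(\Psi\circ f_1,f_2)\le2$, so the affine bundles $\Psi\circ f_1$ and $f_2$ are homotopic along minimal geodesics. Theorem \ref{thm-rigidity} completes the proof.
\end{proof}

\begin{remark}
The vertical distributions of $f_1$ and $f_2$ need not be close, even for Riemannian submersions of $\eta$-close flat metrics. Let $f_1$ project a thin flat $2$-torus $(M,g_1)$ onto a circle. Let $\phi$ be supported in a small disc and rotate the circle of radius $r$ by an angle $\omega(r)$, with $\omega=\pi/2$ near $0$. Since $\int_0dr/r$ diverges, $|r\omega'(r)|$ can be made as small as we like. Then $g_2=\phi^*g_1$ is $\eta$-close to $g_1$, but the fibers of $f_1$ and $f_2=f_1\circ\phi$ are orthogonal at the center. So for metrics that are only $C^0$-close, a comparison as in \cite[Proposition 2.1]{JKX2} requires a preliminary diffeomorphism. The proof above makes no such comparison.
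\end{remark}

\section{Existence and uniqueness of the canonical structure}\label{sec-canonical}

\subsection{Construction}
We use two known results. The first is due to Dai-Wei-Ye, and is recorded under hypothesis (M) in \cite{JKX1}.

\begin{theorem}[\cite{DWY}]\label{thm-flow}
Under {\rm(M)}, the Ricci flow $g(t)$ exists for $0\le t\le T(n,\rho)$ and satisfies $|\Ric(g(t))|\le2(n-1)$. In particular, $g(t)$ is $4(n-1)t$-close to $g$. For $t>0$ it is $A$-regular with $A=A(n,\rho,t)$.
\end{theorem}

The second is the construction of the affine structure and the invariant metric by Cheeger-Fukaya-Gromov. They carry it out for the fibration of their Theorem 2.6. We state it in terms of the properties of that fibration on which it rests, which is also how it is used in \cite[\S4.1]{JKX2}.

\begin{theorem}[{\cite[\S\S3--4, Proposition 4.9]{CFG}}]\label{thm-CFG}
There are $\lambda(n)>0$ and $\epsilon(n,A)>0$ with the following property. Let $Y^n$ and $Z$ be closed $A$-regular manifolds with $\injrad Z\ge1$. Let $f:Y\to Z$ be a $\lambda(n)$-almost Riemannian submersion with $|\nabla^kf|\le A_k$ for $k\ge2$, whose fibers are connected and have intrinsic diameter at most $\epsilon\le\epsilon(n,A)$. Then $f$ underlies a nilpotent Killing structure $(\mathfrak n,\bar g)$ with $\|\bar g-g_Y\|_{C^2}\le\varkappa(\epsilon\,|\,n,A)$.
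\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
Put $\tau=\min\{\eta_0/2,\lambda(n)\}$, $\sigma=\sigma(n,\tau)$ and $\eta_1=\sigma/2$. Choose $t_0(n,\rho)>0$ so that $g(t_0)$ is $\sigma/2$-close to $g$, and take $h_*$ from Theorem \ref{thm-base} with $\beta=\sigma/2$. Choose $R=R(n,\rho,v)\ge1$ so that $Y=(M,R^2g(t_0))$ and $Z=(X,R^2h_*)$ satisfy \eqref{eq-flat}. Then $f:Y\to Z$ is a $(\sigma,2R\epsilon)$-fibration. We use these metrics in Steps 1 and 2. The constants $C_i\ge1$ depend only on $n,\rho,v$, and $\epsilon_1$ is decreased as needed.

\smallskip
Step 1. \emph{Smoothing the fibration.} For $0<s\le1$, multiply both metrics by $s^{-2}$. Then \eqref{eq-flat} still holds, and $f$ is still a $\sigma$-almost Riemannian submersion, hence a rough $\sigma$-submetry. Lemma \ref{lem-smoothing} gives a submersion $f^s$. By \eqref{eq-V}, $f^s(x)$ is the zero of
\[
z\longmapsto\int_{T_xY}\chi(|w|^2)\,\exp_z^{-1}f(\exp_xsw)\,J_x(sw)\,dw,
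\]
where $J_x$ is the Jacobian of $\exp_x$. By the implicit function theorem, $f^s(x)$ is smooth on $M\times[0,1]$, with $f^0=f$.

Lift $\partial_s$ through the proper submersion $(x,s)\mapsto(f^s(x),s)$. The flow of the lift gives an isotopy $\Phi_s$ with $f^s\circ\Phi_s=f$. Put $\hat f=f^1$ and $\Phi=\Phi_1$. Then $\hat f:Y\to Z$ is a $\tau$-almost Riemannian submersion with connected fibers, and $|\nabla^k\hat f|\le C(n,\rho,v,k)$. Since $\tau+\sigma/2\le\eta_0$, it is an $\eta_0$-almost Riemannian submersion for $g$ and $h$.

\smallskip
Step 2. \emph{The fibers of $\hat f$ are small.} We use the counting argument behind \cite[(2.6.1)]{CFG}. Give $F=\hat f^{-1}(p)$ its intrinsic metric. In normal coordinates on $B_1(p)$, lift each constant vector field $a\in B^m_1(0)$ horizontally, and let $\Theta(a,y)$ be the image of $y\in F$ under its time-one flow. These lifts are bounded in $C^1$, and $\hat f(\Theta(a,y))=\exp_pa$. So by Gronwall's inequality,
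\[
\Theta:B^m_1(0)\times F\to\hat f^{-1}(B_1(p))
\]
is a diffeomorphism with $|d\Theta^{\pm1}|\le C_1$.

Put $r=4C_1R\epsilon\le1/2$ and $D=\min\{1,\diam F\}$. A minimal geodesic of length $D$ in $F$ contains an $r$-separated set of at least $D/r$ points. The ball $B^m_{1/2}(0)$ contains one of at least $(2r)^{-m}$ points. The map $\Theta$ sends the product of these sets to a subset of $Y$ of diameter at most $2C_1$. This subset is $4R\epsilon$-separated in $Y$, since a curve from it that leaves $\hat f^{-1}(B_1(p))$ has length at least $1/(2C_1)$.

By \eqref{eq-distance}, $f$ maps this subset injectively onto an $R\epsilon$-separated subset of $Z$ of diameter at most $4C_1$. Volume comparison in $Z$ now gives
\[
(D/r)(2r)^{-m}\le C_2\,\epsilon^{-m}.
\]
Thus $D\le C_3\epsilon<1$, and so $\diam F\le C_3\epsilon$. Theorem \ref{thm-CFG} therefore applies to $\hat f$. Scaling back, we obtain $(\mathfrak n_{t_0},\bar g_{t_0})$ satisfying (1) and (2).

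\smallskip
Step 3. \emph{The geometry of $\bar g=\bar g_{t_0}$.} For small $\epsilon_1$, (2) and Theorem \ref{thm-flow} show that $|\Ric(\bar g)|\le3(n-1)$, that $|\sec(\bar g)|\le K(n,\rho)$, and that $\bar g$ is $1$-close to $g$.

Let $(W,\tilde x)$ be the universal cover of $B_\rho(x,g)$. By (M) and Colding's volume convergence theorem \cite{Co}, the ball of some radius $r_0(n,\rho)\le\rho/100$ about $\tilde x$ has at least half the Euclidean volume. Now equip $W$ with the lift of $\bar g$. The volume and curvature bounds give a lower bound, depending only on $n$ and $\rho$, for the injectivity radius at $\tilde x$ \cite[Theorem 4.3]{CGT}. By Rauch comparison, there is $\rho_1(n,\rho)<\rho/2$ such that $\exp_{\tilde x}$ changes lengths and distances in $B_{\rho_1}(0)$ by factors between $1-\delta$ and $1+\delta$.

Let $(W',x')$ be the universal cover of $B_{\rho_1}(x,\bar g)\subset B_\rho(x,g)$. The natural map $W'\to W$ sends $\exp_{x'}w$ to $\exp_{\tilde x}w$, preserves lengths, and does not increase distances. So $\exp_{x'}$ obeys the same bounds. It maps $B_r(0)$ onto $B_r(x')$ for $r\le\rho_1$, and hence $d_{GH}(B_r(x'),B^n_r(0))\le3\delta r$. This proves (3).
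\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm-uniqueness}]
The underlying fibration $f_\eta$ of $\mathfrak n_\eta$ is an affine bundle and a Riemannian submersion $(M,g_\eta)\to(X,h_\eta)$. For $g$ and $h$ it is therefore an $\eta$-almost Riemannian submersion, and its fibers have diameter at most $e^{\eta/2}\epsilon_0/2\le\epsilon_0$. By Theorem \ref{thm-existence}(1), $\hat f$ is also an $(\eta_0,\epsilon_0)$-fibration. The two structures are equivalent by Theorem \ref{thm-stability}.
\end{proof}

This proof uses nothing about $\mathfrak n_{t_0}$ except that its projection is an $(\eta_0,\epsilon_0)$-fibration. It therefore applies equally to the structure constructed in \cite[\S4.1]{JKX2}, once the constants $t_0$ and $\epsilon$ there are small.

\begin{proof}[Proof of Corollary \ref{cor-fibrations}]
By Theorem \ref{thm-existence}(1), each of the two fibrations is isomorphic to an affine bundle that is an $(\eta_0,\epsilon_0)$-fibration. These two affine bundles are equivalent by Theorem \ref{thm-stability}.
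\end{proof}

\end{document}
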